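\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\title[A short proof of Novikov--Shubin approximation]{A short proof of Novikov--Shubin approximation for virtually cyclic coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand*{\Z}{\mathbb Z}
\newcommand*{\Q}{\mathbb Q}
\newcommand*{\R}{\mathbb R}
\newcommand*{\C}{\mathbb C}
\newcommand*{\T}{\mathbb T}
\newcommand*{\ima}{\textup{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
Kammeyer proved that for a finite CW complex with virtually cyclic fundamental group, the finite Novikov--Shubin numbers are upper limits of the alpha numbers of finite coverings. We give a short proof that needs only Fourier series, the characteristic polynomial and the triangle inequality.
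\end{abstract}

\maketitle

\section{Introduction}

\noindent Consider a finite connected CW complex \(X\) and the net \((\overline{X}_i)_{i \in F}\) of all its finite Galois coverings. The Novikov--Shubin number \(\alpha^{(2)}_p(\widetilde{X})\) measures how much spectrum the \(p\)-th differential of the universal covering has near zero. In \cite{Kammeyer:Approximating}, Kammeyer introduced a finite-dimensional analogue, the \emph{alpha number} \(\alpha_p(\overline{X}_i)\), and related the two as follows.

\begin{theorem}[Kammeyer] \label{thm:spaces}
If \(X\) has virtually cyclic fundamental group and \(\alpha^{(2)}_p(\widetilde{X}) < \infty^+\), then
\[ \alpha^{(2)}_p(\widetilde{X}) = \limsup_{i \in F} \alpha_p(\overline{X}_i). \]
\end{theorem}

\noindent The purpose of this note is a simpler proof of this result in its general form, which concerns matrices over the complex group ring.

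\subsection{Novikov--Shubin numbers and alpha numbers}

Let \(G\) be a countable group and let \(A \in M(r,s;\C G)\). Right multiplication with \(AA^*\) is a positive operator on \((\ell^2 G)^r\) that commutes with the left \(G\)-action. Write \(E_\lambda\) for its spectral projection belonging to \([0,\lambda^2]\) and \(b_1, \ldots, b_r\) for the standard basis of \((\C G)^r\). The \emph{spectral distribution function} is
\[ F_A(\lambda) = \tr_{\mathcal{N}(G)} E_\lambda = \sum_{l=1}^r \langle E_\lambda b_l, b_l \rangle. \]

\begin{definition}
If \(F_A(\lambda) = F_A(0)\) for some \(\lambda > 0\), we write \(\alpha^{(2)}(A) = \infty^+\). Otherwise we write \(\alpha^{(2)}(A) < \infty^+\), and the upper and lower limits of
\[ \frac{\log(F_A(\lambda) - F_A(0))}{\log \lambda} \quad \text{for } \lambda \rightarrow 0^+ \]
are the \emph{upper} and \emph{lower Novikov--Shubin numbers} of \(A\). When they agree, \(A\) has the \emph{limit property} and both are denoted by \(\alpha^{(2)}(A)\).
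\end{definition}

Let \((G_i)_{i \in F}\) be the family of all finite index normal subgroups of \(G\), where \(j \ge i\) means \(G_j \subset G_i\). Reducing \(A\) modulo \(G_i\) gives a matrix \(A_i\), which acts by right multiplication between the finite-dimensional Hilbert spaces \(\ell^2(G/G_i)^r\) and \(\ell^2(G/G_i)^s\).

\begin{definition}
Let \(\sigma^+(A_i)\) be the smallest positive singular value of \(A_i\) and let \(m^+(A_i)\) be its multiplicity. The \emph{alpha number} of \(A_i\) is
\[ \alpha(A_i) = \frac{\log \bigl(m^+(A_i) / [G : G_i]\bigr)}{\log \sigma^+(A_i)}. \]
\end{definition}

\noindent This requires \(A_i \neq 0\) and \(\sigma^+(A_i) \neq 1\). In the situation of our theorems, we will see that both conditions hold from some index on.

\subsection{The approximation theorem for matrices}

The following statement contains \cite[Theorem~5]{Kammeyer:Approximating} for all coefficient fields between \(\Q\) and \(\C\).

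\begin{theorem}[Kammeyer] \label{thm:matrices}
Let \(G\) be virtually cyclic.
\begin{enumerate}[(a)]
\item Every \(A \in M(r,s;\C G)\) with \(\alpha^{(2)}(A) < \infty^+\) has the limit property and satisfies \(\alpha^{(2)}(A) = \limsup_{i \in F} \alpha(A_i)\).
\item If \(G\) is infinite, there is \(A \in M(1,1;\Z G)\) with \(\alpha^{(2)}(A) = 1\) and \(\liminf_{i \in F} \alpha(A_i) \le \frac{1}{2}\).
\end{enumerate}
\end{theorem}

\noindent If \(A\) represents the \(p\)-th differential of \(\widetilde{X}\) in a cellular basis, then by definition \(\alpha^{(2)}_p(\widetilde{X}) = \alpha^{(2)}(A)\) and \(\alpha_p(\overline{X}_i) = \alpha(A_i)\). So Theorem~\ref{thm:spaces} is a special case of part~(a).

Nearly all the work lies in part~(a). As in \cite{Kammeyer:Approximating}, we pass to a cyclic subgroup and estimate \(\sigma^+\) and \(m^+\) separately, but we replace each of the three main steps of that proof.

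First, \cite{Kammeyer:Approximating} reduces matrices to single polynomials by means of the Smith normal form, singular value inequalities and invariance properties of Novikov--Shubin numbers. We treat all matrices at once by looking at the sum of the reciprocals of the positive eigenvalues. This is a rational function on the circle, and its largest pole order governs both sides of the asserted equality. Second, the transformation to Smith normal form does not preserve multiplicities, so that bounding \(m^+\) takes a delicate count of singular values in \cite[Section~4]{Kammeyer:Approximating}. We only count the zeros of one determinant. Third, the coverings that realize the upper limit are found in \cite[Proposition~12]{Kammeyer:Approximating} from Kronecker's theorem and the structure of closed subgroups of tori. That proposition provides a constant which is uniform over the net. Such uniformity is not needed, and without it the triangle inequality suffices. The subsequent work \cite{Kammeyer:Shrinkage} on cyclic coverings of knot complements also rests on the Smith normal form and on that proposition.

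The individual tools are familiar. Fourier decomposition is the usual approach to Novikov--Shubin numbers of abelian coverings, see Lott~\cite{Lott:Heat}, and their value for \(G = \Z\), which we obtain along the way, is well known \cite[Lemma~2.58]{Lueck:L2Invariants}. L\"uck~\cite{Lueck:Estimates} used minors to bound spectral distribution functions over \(\C[\Z^d]\). Estimating the least eigenvalue by the trace of the inverse is common in numerical linear algebra, see for instance \cite{Yamamoto:Laguerre}. The determinant whose zeros we count is the one that detects flat bands of periodic graphs \cite{Sabri-Youssef:FlatBands}.

\subsection{Rational coefficients}

Our estimates also recover the complementary result \cite[Theorem~6]{Kammeyer:Approximating}.

\begin{theorem}[Kammeyer] \label{thm:positive}
If the matrix \(A\) in Theorem~\textup{\ref{thm:matrices}\,(a)} has entries in \(\Q G\), then \(\liminf_{i \in F} \alpha(A_i) > 0\).
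\end{theorem}

\noindent For this theorem and for Theorem~\ref{thm:matrices}\,(b) we claim no new idea. The use of Baker's theorem in the former, and the example and the use of Dirichlet's theorem in the latter, are taken from \cite{Kammeyer:Approximating}. Neither of these two number theoretic results enters the proof of Theorem~\ref{thm:matrices}\,(a).

\subsection{Outline of the paper}

Section~\ref{section:preliminaries} contains a lemma on the distance of roots of unity from a finite set. Section~\ref{section:polynomials} estimates the small eigenvalues of a matrix of trigonometric polynomials, and Section~\ref{section:virtuallycyclic} deduces Theorem~\ref{thm:matrices}\,(a). The two statements on the lower limit are proven in Section~\ref{section:lower}.

\section{Preliminaries} \label{section:preliminaries}

\noindent We write the circle additively as \(\T = \R/\Z\) and set \(\T_n = \{x \in \T : nx = 0\}\). Both groups carry their Haar probability measure. The distance from \(x \in \T\) to zero is denoted by \(\|x\|\). A \emph{trigonometric polynomial} of degree at most \(L\) is a linear combination of the functions \(e^{2\pi \ima jx}\) with \(|j| \le L\). Unless it vanishes identically, it has at most \(2L\) zeros in \(\T\).

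\begin{lemma} \label{lemma:spacing}
For every finite set \(S \subset \T\) and every positive integer \(K\), there is \(\delta > 0\) such that infinitely many positive multiples \(n\) of \(K\) satisfy
\[ \|x - a\| \ge \delta/n \quad \text{for all } a \in S \text{ and } x \in \T_n \setminus S. \]
\end{lemma}

\begin{proof}
Choose \(0 < \delta \le 1\) such that \(\delta \le 1/q\) whenever \(a \in S\) has finite order \(q\), and \(2\delta \le \|jKa\|\) whenever \(a \in S\) has infinite order and \(1 \le j \le |S|\). Say that \(a \in S\) \emph{spoils} \(n\) if \(0 < \|na\| < \delta\). A point of finite order spoils nothing. A point of infinite order spoils at most one of any \(|S|+1\) consecutive multiples of \(K\), because spoiling both \(n\) and \(n + jK\) gives \(\|jKa\| < 2\delta\). Hence one of any \(|S|+1\) consecutive multiples is unspoiled.

Let \(n\) be unspoiled, \(a \in S\) and \(x \in \T_n \setminus S\). If \(na = 0\), then \(x\) and \(a\) are distinct points of \(\T_n\), so \(\|x-a\| \ge 1/n\). Otherwise \(n\|x-a\| \ge \|nx - na\| = \|na\| \ge \delta\).
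\end{proof}

\section{The case of a matrix of trigonometric polynomials} \label{section:polynomials}

\noindent Let \(H\) be an \((N \times N)\)-matrix of trigonometric polynomials such that \(H(x)\) is positive semidefinite for all \(x \in \T\). Counting eigenvalues with multiplicity, set
\[ \Phi(\lambda) = \int_\T \#\{\text{eigenvalues of } H(x) \text{ in } (0,\lambda^2]\} \, \textup{d}x \quad \text{and} \quad H_n = \bigoplus_{x \in \T_n} H(x). \]
Throughout this section we assume that \(\Phi(\lambda) > 0\) for all \(\lambda > 0\). Let \(\sigma(x)\) and \(\sigma_n\) be the square roots of the smallest positive eigenvalues of \(H(x)\) and \(H_n\), whenever these matrices are nonzero. Let \(m_n\) be the multiplicity of the eigenvalue \(\sigma_n^2\) of \(H_n\).

All the information we need is contained in the polynomial
\begin{equation} \label{eq:determinant}
\det(I + yH(x)) = \sum_{j=0}^k e_j(x) y^j.
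\end{equation}
The \(e_j\) are trigonometric polynomials, and \(k\) is chosen so that \(e_k\) does not vanish identically. We have \(k \ge 1\) because \(\tr H\) does not vanish identically. Let \(S \subset \T\) be the finite set of zeros of \(e_k\).

\begin{lemma} \label{lemma:powerlaw}
There are a point \(a_0 \in S\) and constants \(\mu, c, C > 0\) such that
\[ c \, \dist(x,S)^\mu \le \sigma(x) \le C \, \|x - a_0\|^\mu \quad \text{for all } x \in \T \setminus S. \]
\end{lemma}

\begin{proof}
For \(x \notin S\), the polynomial \eqref{eq:determinant} has degree \(k\) in \(y\). So \(H(x)\) has exactly \(k\) positive eigenvalues \(\lambda_1, \ldots, \lambda_k\), and the \(e_j(x)\) are their elementary symmetric functions. Therefore
\[ R(x) = \frac{e_{k-1}(x)}{e_k(x)} = \frac{1}{\lambda_1} + \cdots + \frac{1}{\lambda_k} \quad \text{satisfies} \quad \frac{1}{R(x)} \le \sigma(x)^2 \le \frac{k}{R(x)}. \]
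Being a quotient of trigonometric polynomials, \(R\) is meromorphic. If it had no pole on \(\T\), it would be bounded there, so \(\sigma\) would have a positive lower bound on \(\T \setminus S\) and \(\Phi\) would vanish near zero. Thus \(R\) has poles on \(\T\). Let \(a_0 \in S\) be one of maximal order and call this order \(2\mu\).

By maximality, \(\dist(x,S)^{2\mu} R(x)\) is bounded on \(\T \setminus S\), which gives the first inequality. As \(x \rightarrow a_0\), the function \(\|x-a_0\|^{2\mu} R(x)\) has a positive limit, which gives the second inequality near \(a_0\). Since \(\sigma\) is bounded, it holds on all of \(\T \setminus S\) after increasing \(C\).
\end{proof}

\begin{proposition} \label{prop:estimates}
With \(\mu\) and \(C\) as in Lemma~\textup{\ref{lemma:powerlaw}}, the following hold.
\begin{enumerate}[(i)]
\item We have \(\log \Phi(\lambda) / \log \lambda \rightarrow 1/\mu\) for \(\lambda \rightarrow 0^+\).
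\item For all large \(n\), we have \(H_n \neq 0\) and \(\sigma_n \le C n^{-\mu}\).
\item For every positive integer \(K\), there is \(c_K > 0\) such that \(\sigma_n \ge c_K n^{-\mu}\) for infinitely many multiples \(n\) of \(K\).
\item The multiplicities \(m_n\) are bounded.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) At \(x \notin S\), the integrand of \(\Phi(\lambda)\) lies between \(1\) and \(N\) if \(\sigma(x) \le \lambda\) and is zero otherwise. So for small \(\lambda\), Lemma~\ref{lemma:powerlaw} gives
\[ 2 (\lambda/C)^{1/\mu} \le \Phi(\lambda) \le 2N|S| \, (\lambda/c)^{1/\mu}. \]

(ii) For \(n \ge 2\), pick \(x \in \T_n\) with \(0 < \|x - a_0\| \le 1/n\). If \(n\) is large, then \(x \notin S\), so \(H(x) \neq 0\) and \(\sigma_n \le \sigma(x) \le Cn^{-\mu}\).

(iii) By (ii), \(\sigma_n^2\) is eventually smaller than all positive eigenvalues of the finitely many matrices \(H(a)\) with \(a \in S\). So for large \(n\) we have
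\begin{equation} \label{eq:lowerbound}
\sigma_n = \min_{x \in \T_n \setminus S} \sigma(x) \ge c \min_{x \in \T_n \setminus S} \dist(x,S)^\mu.
\end{equation}
Lemma~\ref{lemma:spacing} now gives the claim with \(c_K = c\delta^\mu\).

(iv) Fix \(x_0 \notin S\) and let \(L\) bound the degrees of \(e_0, \ldots, e_k\). By \eqref{eq:determinant}, the function \(x \mapsto \det(I - \sigma_n^{-2} H(x))\) is a trigonometric polynomial of degree at most \(L\). For large \(n\) it is nonzero at \(x_0\), because \(\sigma_n < \sigma(x_0)\) by (ii). Hence \(\sigma_n^2\) is an eigenvalue of \(H(x)\) for at most \(2L\) points \(x\), and \(m_n \le 2LN\).
\end{proof}

\section{The case of virtually cyclic groups} \label{section:virtuallycyclic}

\noindent Over a finite group, every matrix has \(\alpha^{(2)}(A) = \infty^+\). So let \(G\) be infinite and virtually cyclic, and let \(A \in M(r,s;\C G)\). Intersecting the conjugates of a cyclic subgroup of finite index, we find an infinite cyclic normal subgroup \(Z = \langle t \rangle\) of finite index \(d\). Each \(Z_n = \langle t^n \rangle\) is normal in \(G\) of index \(dn\). From now on, \(A_n\) denotes the reduction of \(A\) modulo \(Z_n\).

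\begin{lemma} \label{lemma:fourier}
There is a pointwise positive semidefinite matrix \(H\) of trigonometric polynomials such that \(F_A(\lambda) - F_A(0) = \Phi(\lambda)/d\) for all \(\lambda > 0\) and such that \(A_n A_n^*\) is unitarily equivalent to \(H_n\) for all \(n\).
\end{lemma}

\begin{proof}
Let \(g_1, \ldots, g_d\) represent the cosets of \(Z\). The \(N = rd\) vectors \(g_u b_l\) form a basis \(v_1, \ldots, v_N\) of \((\C G)^r\) as a left \(\C Z\)-module. In this basis, right multiplication with \(AA^*\) is given by a matrix of Laurent polynomials in \(t\). Substituting \(t = e^{2\pi \ima x}\) defines \(H(x)\).

Send \(t^j v_h\) to \(e^{2\pi \ima jx}\) times the \(h\)-th standard vector of \(\C^N\). With \(j \in \Z\) or \(j \in \Z/n\Z\), respectively, this matches orthonormal bases and so defines unitaries
\[ (\ell^2 G)^r \cong L^2(\T; \C^N) \quad \text{and} \quad \ell^2(G/Z_n)^r \cong L^2(\T_n; \C^N). \]
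They turn \(AA^*\) and \(A_nA_n^*\) into pointwise right multiplication with \(H(x)\). This proves the claim on \(H_n\) and shows that \(H(x)\) is positive semidefinite. Moreover, \(P = E_\lambda - E_0\) turns into multiplication with the spectral projection \(P(x)\) of \(H(x)\) belonging to \((0,\lambda^2]\). As \(P\) commutes with the left action of each \(g_u\), we get
\[ d \, (F_A(\lambda) - F_A(0)) = \sum_{h=1}^N \langle P v_h, v_h \rangle = \int_\T \tr P(x) \, \textup{d}x = \Phi(\lambda). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:matrices}\,(a)}]
Take \(H\) from Lemma~\ref{lemma:fourier}. The hypothesis \(\alpha^{(2)}(A) < \infty^+\) says that \(\Phi(\lambda) > 0\) for all \(\lambda > 0\), so Proposition~\ref{prop:estimates} applies. By~(i), \(A\) has the limit property and \(\alpha^{(2)}(A) = 1/\mu\). By (ii), \(\alpha(A_n)\) is defined for all large \(n\), and by (iv) we have
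\begin{equation} \label{eq:alpha}
\alpha(A_n) = \frac{\log (m_n/(dn))}{\log \sigma_n} = \frac{\log n + O(1)}{\log (1/\sigma_n)}.
\end{equation}
The finite index normal subgroups of \(G\) that lie in \(Z_K\) are exactly the \(Z_n\) with \(K \mid n\), and every \(G_i\) contains some \(Z_K\). Therefore
\begin{equation} \label{eq:nets}
\limsup_{i \in F} \alpha(A_i) = \inf_K \sup_{K \mid n} \alpha(A_n), \qquad \liminf_{i \in F} \alpha(A_i) = \sup_K \inf_{K \mid n} \alpha(A_n),
\end{equation}
where \(K\) runs through all sufficiently large integers. Now (ii) and \eqref{eq:alpha} give \(\alpha(A_n) \le 1/\mu + o(1)\) for \(n \rightarrow \infty\), so the upper limit is at most \(1/\mu\). Conversely, (iii) and \eqref{eq:alpha} give \(\sup_{K \mid n} \alpha(A_n) \ge 1/\mu\) for every \(K\).
\end{proof}

\section{Bounds on the lower limit} \label{section:lower}

\noindent We keep the notation of the last two sections. Up to a factor of \(t\), the following example is the one given for \(G = \Z\) in \cite[Section~3.1]{Kammeyer:Approximating}. In symmetric form it works in every infinite virtually cyclic group. We use Dirichlet's theorem that for irrational \(a\), there are infinitely many positive integers \(q\) such that \(|a - p/q| < q^{-2}\) for some \(p \in \Z\).

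\begin{proof}[Proof of Theorem~\textup{\ref{thm:matrices}\,(b)}]
Let \(A = 5t - 6 + 5t^{-1}\). Conjugation in \(G\) can only fix or invert \(t\), so \(A\) is central and \(H(x) = f(x)^2 I\) with \(f(x) = 10 \cos(2\pi x) - 6\). The function \(f\) has two simple zeros \(\pm a\). Hence \(\alpha^{(2)}(A) < \infty^+\), the function \(R = d/f^2\) has double poles, and \(\alpha^{(2)}(A) = 1/\mu = 1\). The number \(a\) is irrational because \(e^{2\pi \ima a} + e^{-2\pi \ima a} = 6/5\) is not an algebraic integer.

Fix \(K\). The fractions \(p/q\) from Dirichlet's theorem lie in \(\T_{Kq} \setminus S\), so \(\sigma_{Kq} \le |f(p/q)| \le 20\pi q^{-2}\) for infinitely many \(q\). Then \eqref{eq:alpha} gives \(\inf_{K \mid n} \alpha(A_n) \le \frac{1}{2}\), and \eqref{eq:nets} completes the proof.
\end{proof}

For Theorem~\ref{thm:positive} we quote a special case of Baker's theorem \cite[Theorem~3.1]{Baker:Transcendental}. Given nonzero algebraic numbers \(w_1, w_2\) and fixed values of their logarithms, there is \(D > 0\) with the following property. If \(B \ge 2\) and \(n_1, n_2\) are integers of absolute value at most \(B\), then \(|n_1 \log w_1 + n_2 \log w_2|\) is either zero or larger than \(B^{-D}\).

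\begin{proof}[Proof of Theorem~\textup{\ref{thm:positive}}]
In this case \(e_k\) is a Laurent polynomial in \(e^{2\pi \ima x}\) with rational coefficients, so \(e^{2\pi \ima a}\) is algebraic for every \(a \in S\). Represent \(a\) in \([-\frac{1}{2},\frac{1}{2}]\) and let \(p\) be an integer nearest to \(na\). Then \(|2p| \le n+1\) and
\[ 2\pi \|na\| = |n \cdot 2\pi \ima a - 2p \cdot \pi \ima|. \]
Apply Baker's theorem to \(e^{2\pi \ima a}\) and \(-1\), and let \(D\) be the largest of the resulting constants for \(a \in S\). Then either \(na = 0\) in \(\T\) or \(2\pi\|na\| > (n+1)^{-D}\). As at the end of the proof of Lemma~\ref{lemma:spacing}, it follows that \(2\pi n \dist(x,S) \ge (n+1)^{-D}\) for all \(x \in \T_n \setminus S\). So \eqref{eq:lowerbound} gives \(\log(1/\sigma_n) \le \mu(D+1) \log n + O(1)\), and \eqref{eq:alpha} and \eqref{eq:nets} yield
\[ \liminf_{i \in F} \alpha(A_i) \ge \frac{1}{\mu(D+1)} = \frac{\alpha^{(2)}(A)}{D+1} > 0. \qedhere \]
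\end{proof}

\noindent In particular, attaching a \(3\)-cell to \(S^1 \vee S^2\) along \(5t - 6 + 5t^{-1} \in \Z[t^{\pm 1}] \cong \pi_2(S^1 \vee S^2)\) recovers Kammeyer's complex \(X\) with \(\alpha^{(2)}_3(\widetilde{X}) = 1\) and \(0 < \liminf_{i \in F} \alpha_3(\overline{X}_i) \le \frac{1}{2}\).

\end{document}
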